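\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\CC{\mathcal{C}}
\def\pCC{{}'\mathcal{C}}
\def\pQ{{}'Q_{l,cl}}
\def\CN{\mathcal{N}}
\def\CU{\mathcal{U}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\L{\Lambda}
\def\l{\lambda}
\def\ve{\varepsilon}
\def\rk{{\rm rk}}
\def\t{\otimes}

\begin{document}

\title{The Ore condition for group rings with zero divisors and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a group and $K$ be a domain which is not an algebraic extension of a finite field, for example $\Z$, $\Q$ or $\C$. We prove that if $KG$ has a classical quotient ring, or a classical left regular left quotient ring, then $G$ is amenable. Kielak proved this for group algebras without zero divisors. The converse is known to fail, but we show that an arbitrary group is amenable iff its integral group ring satisfies the Ore condition up to an arbitrarily small loss of von Neumann rank. Over $\Q$, $\mathbb{R}$ and $\C$ we also answer Linnell's question whether the Ore condition passes to subgroups.

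$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Preliminaries, triangular reduction of left regular matrices.
\item Proofs of Theorem \ref{main}, Corollary \ref{same} and Theorem \ref{crossed}.
\item An amenability criterion via the von Neumann rank.
\item Subgroups, matrix rings and flat overrings.
\end{enumerate}
\end{abstract}

\section{Introduction}

Throughout, rings are nonzero and unital, modules are left modules unless stated otherwise, and a domain need not be commutative.

{\bf The Ore problem for group rings}. An element $c$ of a ring $R$ is {\em left regular} if $xc=0$ implies $x=0$, {\em right regular} if $cx=0$ implies $x=0$, and {\em regular} if it is both. Write $\pCC_R$ and $\CC_R$ for the sets of left regular and of regular elements. A multiplicative set $S$ is {\em left Ore} if $Sb\cap Ra\neq\emptyset$ for all $a\in S$ and $b\in R$. The {\em classical quotient ring} $Q_{cl}(R)$ exists if $\CC_R$ is left and right Ore. Bavula's {\em classical left regular left quotient ring} $\pQ(R)=\pCC_R^{-1}R$ exists if $\pCC_R$ is left Ore \cite{Bav}.

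Linnell \cite[Problem 2.1]{Lin} asked for which groups $G$ the algebra $kG$ over a field $k$ has a classical quotient ring. A folklore conjecture, sometimes attributed to Guba, says that these are the amenable groups, see \cite[Appendix]{Bar}. Amenability is sufficient if $kG$ is a domain \cite{Tam}, or if $G$ is elementary amenable with a bound on the orders of its finite subgroups \cite{KLM}. It is not sufficient in general: the lamplighter group is a counterexample \cite{LLS}.

So, the remaining half of the conjecture is that amenability is {\em necessary}. To our knowledge, there are two general results about it.
\begin{itemize}
\item If $G$ contains a non-abelian free group then $Q_{cl}(kG)$ does not exist, \cite[Proposition 2.2]{Lin}.
\item If $G$ is non-amenable and $kG$ {\em is a domain} then $Q_{cl}(kG)$ does not exist (Kielak, \cite[Theorem A.1]{Bar}).
\end{itemize}
Neither result applies to any non-amenable torsion group. Moreover, a torsion-free group algebra with zero divisors has recently been announced \cite{OAI}. The first theorem removes the hypothesis on zero divisors. A field is called {\em locally finite} if it is algebraic over a finite field.

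\begin{theorem}\label{main}
Let $K$ be a domain which is not a locally finite field and $G$ be a non-amenable group. Then
\begin{enumerate}
\item the ring $\pQ(KG)$ does not exist, and
\item the ring $Q_{cl}(KG)$ does not exist. If $K$ is commutative then $\CC_{KG}$ is neither left nor right Ore.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{same}
Let $k$ be a field which is not locally finite and $G$ be a group. Then $\pQ(kG)$ exists iff $Q_{cl}(kG)$ exists. In this case, $G$ is amenable and the two rings coincide.
\end{corollary}

Like Kielak, we start from Bartholdi's embedding $(kG)^{n+1}\to (kG)^n$ for non-amenable $G$. Kielak extends it to the division ring of fractions and compares dimensions. With zero divisors this last step is not available. For example, the endomorphism ring $E$ of an infinite dimensional vector space is its own classical quotient ring, and $E^2\simeq E$.

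We replace the dimension count by an elimination argument: we use {\em left} regular elements as denominators, as in \cite{Bav}, and control left regularity along a finite filtration. In \cite[Theorem 2.3]{Bav}, a left regular element is assembled from maps that are injective on the factors of a filtration. We go in the opposite direction. Gaussian elimination along the coordinate filtration of $R^n$ extracts left regular elements from left regular matrices, and each of them is a denominator for the next step (Proposition \ref{torsion}). This needs regular leading principal submatrices, which Bartholdi's theorem does not provide. We obtain them by adding a scalar that is small at one place of the coefficient ring, so that the embedding survives, and large at another one. Shifting by a scalar outside the spectrum is an old device, cf.\ \cite{Ami}.

{\bf An amenability criterion}. For $a\in\C G$, let $\rk(a)\in[0,1]$ be its von Neumann rank. The next theorem is a version of the folklore conjecture in which both implications hold for all groups.

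\begin{theorem}\label{rank}
Let $G$ be a group and $K$ be a subring of $\C$ closed under complex conjugation. The following statements are equivalent.
\begin{enumerate}
\item $G$ is amenable.
\item For all $a,b\in KG$ and $\ve>0$, there are $r,s\in KG$ with $sb=ra$ and $\rk(s)>\rk(a)-\ve$.
\item For each $\ve>0$ there is $\eta>0$ such that, for all $a,b\in KG$ with $\rk(a)>1-\eta$, there are $r,s\in KG$ with $sb=ra$ and $\rk(s)>1-\ve$.
\end{enumerate}
\end{theorem}

The implication $(1\Rightarrow2)$ is deduced from L\"uck's theorem on dimension flatness \cite[Theorem 6.37]{Luck}. Kropholler and Lorensen \cite[Corollary A]{KL} proved that dimension flatness for all modules implies amenability. Theorem \ref{rank} shows that a single equation $sb=ra$ already detects it.

{\bf Subgroups, matrix rings and flat overrings}. Linnell \cite[Problem 2.5]{Lin} also asked whether the existence of $Q_{cl}(kG)$ implies that of $Q_{cl}(kH)$ for $H\leq G$. An involution $\alpha\mapsto\overline{\alpha}$ of a field (possibly the identity) is {\em definite} if $\sum_i\overline{\alpha}_i\alpha_i=0$ implies that all $\alpha_i=0$. Formally real fields and algebraically closed fields of characteristic zero admit such an involution. For these fields the answer is positive.

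\begin{theorem}\label{sub}
Let $k$ be a field with a definite involution and $G$ be a group. The following statements are equivalent, and each of them implies that $G$ is amenable.
\begin{enumerate}
\item $Q_{cl}(kG)$ exists.
\item $Q_{cl}(kH)$ exists for all subgroups $H$ of $G$.
\item $Q_{cl}(M_n(kG))$ exists for some (equivalently, for all) $n\geq1$.
\item There is a ring $T\supseteq kG$ which is flat as a right $kG$-module and in which all elements of $\CC_{kG}$ are units.
\end{enumerate}
\end{theorem}

{\bf Crossed products}. The Ore problem is posed in \cite{Lin} for crossed products as well. Case (b) below has no restriction on the coefficients, and so it includes finite fields.

\begin{theorem}\label{crossed}
Let $R=D*G$ be a crossed product of a division ring $D$ and a non-amenable group $G$. Suppose that either
\begin{enumerate}
\item[(a)] $D$ has an uncountable subfield which is central in $R$, or
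\item[(b)] some non-amenable subgroup of $G$ maps onto $\Z$.
\end{enumerate}
Then neither $\pQ(R)$ nor $Q_{cl}(R)$ exists.
\end{theorem}

{\bf What is not proved}. Over locally finite fields we obtain Theorem \ref{main} only in case (b) of Theorem \ref{crossed}. We do not settle the stronger conjecture that $(\Z G)^2$ embeds in $\Z G$ for every non-amenable group $G$, \cite[Conjecture 0.1]{KL}. Nor do we determine which amenable groups satisfy the Ore condition.

{\bf Question}. {\em Does Theorem \ref{main} hold for $K=\F_p$?}

A positive answer would produce a regular non-unit in $\F_pG$ for every non-amenable torsion group $G$.

\section{Preliminaries, triangular reduction of left regular matrices}

The aim of this section is to show that a single matrix of a certain shape rules out both quotient rings (Corollary \ref{obstruct}).

{\bf Notation}:
\begin{itemize}
\item $R^m$ is the module of rows of length $m$, and $I$ is the identity matrix;
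\item a rectangular matrix $M$ over $R$ is {\em left regular} if $xM\neq0$ for all nonzero rows $x$, {\em right regular} if $My\neq0$ for all nonzero columns $y$, and {\em regular} if it is both;
\item for $A\in M_n(R)$ and $1\leq m\leq n$, $A_m$ is the upper left $m\times m$ submatrix of $A$, and $A$ is {\em principally regular} if $A_1,\ldots,A_n$ are regular;
\item $(L:b):=\{s\in R\,|\,sb\in L\}$ for a left ideal $L$ and $b\in R$;
\item a module is {\em $S$-torsion}, for a multiplicative set $S$, if each of its elements is annihilated by an element of $S$.
\end{itemize}

Factor modules and extensions of $S$-torsion modules are $S$-torsion. If $S$ is left Ore and $a\in S$ then $R/Ra$ is $S$-torsion.

For $A\in M_n(R)$, put $N_0:=0$ and $N_m:=R^m/R^mA_m$. Let $\nu_m$ be the image in $N_m$ of the row $(0,\ldots,0,1)$. We write
\begin{equation}\label{block}
A_m=\begin{pmatrix}A_{m-1}&c\\ u&d\end{pmatrix},
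\end{equation}
where $c$ is a column, $u$ is a row and $d\in R$. For $m=1$, all rows and columns of length $m-1$ are empty.

\begin{lemma}\label{step}
Suppose that $su=yA_{m-1}$ for some $s\in R$ and $y\in R^{m-1}$, and let $e:=sd-yc$. Then
\begin{enumerate}
\item $N_m/R\nu_m$ is a factor module of $N_{m-1}$.
\item $(-y,s)A_m=(0,e)$, and so $e\nu_m=0$.
\item If $A_m$ and $s$ are left regular then so is $e$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Deleting the last coordinate gives $N_m/R\nu_m\simeq R^{m-1}/(R^{m-1}A_{m-1}+Ru)$.

2. This follows from (\ref{block}) by multiplication.

3. If $xe=0$ then $(-xy,xs)A_m=0$, by statement 2. Hence $xs=0$, and so $x=0$. $\Box$

\begin{proposition}\label{torsion}
Suppose that either
\begin{enumerate}
\item[(a)] $S=\pCC_R$ is left Ore, or
\item[(b)] $S=\CC_R$ is left and right Ore.
\end{enumerate}
If $A\in M_n(R)$ is principally regular then $R^n/R^nA$ is $S$-torsion.
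\end{proposition}

{\it Proof}. We show by induction on $m$ that $N_m$ is $S$-torsion. This is clear for $m=0$. Let $m\geq1$. Since $N_{m-1}$ is $S$-torsion, $su=yA_{m-1}$ for some $s\in S$ and $y\in R^{m-1}$. Let $e=sd-yc$.

(i) {\em The element $e$ is left regular}, by Lemma \ref{step}.(3).

(ii) {\em In case (b), the element $e$ is right regular}: Let $Q=Q_{cl}(R)$. The map $Q^{m-1}\to Q^{m-1}$, $x\mapsto xA_{m-1}$, is surjective because $N_{m-1}$ is $S$-torsion. It is injective because $A_{m-1}$ is left regular and the entries of $x$ have a common left denominator. So, $A_{m-1}$ is invertible over $Q$.

Suppose that $ez=0$ where $z\in R$. By the right Ore condition, there is $t\in\CC_R$ such that the column $w:=A_{m-1}^{-1}czt$ has entries in $R$. Put
$$\xi:=\begin{pmatrix}-w\\ zt\end{pmatrix}.\qquad\text{Then}\quad A_m\xi=\begin{pmatrix}0\\ \theta\end{pmatrix}\quad\text{for some }\theta\in R.$$
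By Lemma \ref{step}.(2), $s\theta=(-y,s)A_m\xi=ezt=0$. Since $s$ is regular, $\theta=0$. Since $A_m$ is right regular, $\xi=0$. Hence $zt=0$, and so $z=0$.

(iii) {\em The module $N_m$ is $S$-torsion}: By (i) and (ii), $e\in S$ in both cases. The module $R\nu_m$ is a factor module of $R/Re$, and $N_m/R\nu_m$ is a factor module of $N_{m-1}$ (Lemma \ref{step}). Both are $S$-torsion, hence so is $N_m$. $\Box$

\medskip

{\it Definition}. An {\em obstruction} over $R$ is a left regular $(n+1)\times n$ matrix $M=\begin{pmatrix}A\\ v\end{pmatrix}$, where $n\geq 1$, $v\in R^n$ and $A\in M_n(R)$ is principally regular.

\begin{corollary}\label{obstruct}
If there is an obstruction over $R$ then neither $\pQ(R)$ nor $Q_{cl}(R)$ exists.
\end{corollary}

{\it Proof}. Otherwise, by Proposition \ref{torsion}, $sv=yA$ for some $y\in R^n$ and some $s\neq0$. Then $(-y,s)M=0$, which contradicts the left regularity of $M$. $\Box$

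\begin{lemma}\label{flat}
Let $B$ be a subring of $R$ such that $R$ is flat as a left and as a right $B$-module. Then every obstruction over $B$ is an obstruction over $R$.
\end{lemma}

{\it Proof}. A left regular matrix over $B$ defines an injection of free left $B$-modules, and this remains an injection after applying $R\t_B-$. For right regular matrices apply $-\t_BR$. $\Box$

\section{Proofs of Theorem \ref{main}, Corollary \ref{same} and Theorem \ref{crossed}}

In this section, obstructions are constructed from the following theorem. For group algebras it is due to Bartholdi, see \cite[Appendix]{Bar}. The version for crossed products is a special case of \cite[Theorem A]{KL}.

\begin{theorem}\label{BKL}
{\rm \cite{Bar,KL}} Let $D$ be a division ring, $G$ be a non-amenable group and $D*G$ be a crossed product. Then, for some $n\geq1$, there is a left regular $(n+1)\times n$ matrix over $D*G$.
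\end{theorem}

\begin{lemma}\label{poly}
Let $B$ be a polynomial ring $B_0[t]$ or a skew Laurent polynomial ring $B_0[t^{\pm1};\sigma]$. Let $M_0=\begin{pmatrix}X\\ v\end{pmatrix}$ be a left regular $(n+1)\times n$ matrix over $B_0$. Then $M=\begin{pmatrix}X+tI\\ v\end{pmatrix}$ is an obstruction over $B$.
\end{lemma}

{\it Proof}. We use the grading of $B$ by the powers of $t$.

(i) {\em $M$ is left regular}: Let $t^ix_i$ be the lowest term of a nonzero row $x\in B^{n+1}$, where $x_i\in B_0^{n+1}$. The component of $xM$ of degree $i$ is $t^ix_iM_0\neq0$.

(ii) {\em $X_m+tI$ is regular for all $m$}: Let $t^jx_j$ be the highest term of a nonzero row $x\in B^m$. The component of $x(X_m+tI)$ of degree $j+1$ is $t^jx_jt\neq0$. Similarly, if $t^jy_j$ is the highest term of a nonzero column $y$ then the component of $(X_m+tI)y$ of degree $j+1$ is $t^{j+1}y_j\neq0$. $\Box$

\medskip

In characteristic zero, the lowest and the highest terms are replaced by the prime $2$ and the archimedean absolute value.

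\begin{proposition}\label{integral}
Let $G$ be a non-amenable group. Then there is an obstruction $M=\begin{pmatrix}A\\ v\end{pmatrix}$ over $\Z G$ such that all the matrices $A_1,\ldots,A_n$ are invertible over the convolution algebra $\ell^1(G)$.
\end{proposition}

{\it Proof}. By Theorem \ref{BKL}, there is a left regular $(n+1)\times n$ matrix $M_0$ over $\F_2G$. Lift it to a matrix $\begin{pmatrix}X\\ v\end{pmatrix}$ over $\Z G$. For a square matrix $Y$ over $\ell^1(G)$, let $\|Y\|$ be the sum of the $\ell^1$-norms of its entries. This norm is submultiplicative. Fix an {\em even} integer $\l>\|X\|$ and put $A:=X+\l I$.

(i) {\em $M$ is left regular}: Suppose that $xM=0$ for a nonzero row $x$ over $\Z G$. After dividing by a power of $2$, we may assume that $x\not\equiv0 \pmod 2$. Since $\l$ is even, $M\equiv M_0\pmod 2$. This contradicts the left regularity of $M_0$.

(ii) {\em $A_m$ is invertible over $\ell^1(G)$}: Indeed, $A_m=\l(I+\l^{-1}X_m)$ and $\|\l^{-1}X_m\|<1$. In particular, $A_m$ is regular over the subring $\Z G$. $\Box$

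\medskip

{\bf Proof of Theorem \ref{main}}. (i) {\em $K$ contains a subring $\L$ isomorphic to $\Z$ or to $\F_p[t]$}: Otherwise $K$ has characteristic $p$ and is algebraic over $\F_p$. An algebraic domain is a division ring, and a division ring algebraic over $\F_p$ is commutative by Jacobson's theorem. So, $K$ is a locally finite field, which is excluded.

(ii) {\em There is an obstruction over $\L G$}: For $\L=\Z$ use Proposition \ref{integral}. For $\L=\F_p[t]$ we have $\L G=(\F_pG)[t]$, and Theorem \ref{BKL} and Lemma \ref{poly} apply.

(iii) {\em $KG$ is a flat left and right $\L G$-module}: The domain $K$ is torsion-free, hence flat, over the principal ideal domain $\L$ on either side. Multiplication gives an isomorphism of right $\L G$-modules $K\t_\L\L G\simeq KG$ and an isomorphism of left $\L G$-modules $\L G\t_\L K\simeq KG$.

By (ii), (iii) and Lemma \ref{flat}, there is an obstruction over $KG$. By Corollary \ref{obstruct}, neither quotient ring exists. If $K$ is commutative then $g\mapsto g^{-1}$ extends to an anti-automorphism of $KG$. It preserves $\CC_{KG}$ and interchanges the two Ore conditions, so both fail. $\Box$

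\medskip

The next lemma is known, see \cite{CSC}. We include a short proof.

\begin{lemma}\label{sym}
If $k$ is a field and $G$ is an amenable group then $\pCC_{kG}=\CC_{kG}$.
\end{lemma}

{\it Proof}. Suppose that $c$ is left regular and $cz=0$ where $z\neq0$. Let $Y$ and $Z$ be the supports of $c$ and $z$, and let $F$ be a finite nonempty subset of $G$. Choose a maximal subset $E\subseteq FY$ such that the sets $gZ$, $g\in E$, are pairwise disjoint. Then $FY\subseteq EZZ^{-1}$, and so $|E|\geq|FY|/|Z|^2$.

The elements $gz$, $g\in E$, are linearly independent. Hence the kernel of the map $k[FY]\to kG$, $x\mapsto xz$, has dimension at most $(1-|Z|^{-2})|FY|$. This kernel contains the space $k[F]c$ of dimension $|F|$. So, $|F|\leq(1-|Z|^{-2})|FY|$ for all $F$, contrary to F\o lner's criterion. $\Box$

\medskip

{\bf Proof of Corollary \ref{same}}. If one of the two rings exists then $G$ is amenable, by Theorem \ref{main}. Hence $\pCC_{kG}=\CC_{kG}$, by Lemma \ref{sym}. This set is left Ore, and so it is also right Ore, by the anti-automorphism $g\mapsto g^{-1}$. $\Box$

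\medskip

{\bf Proof of Theorem \ref{crossed}}. Write $R=\bigoplus_{g\in G}D\overline{g}$. For each subgroup $H$ of $G$, the ring $R$ is a free left and right $D*H$-module. By Lemma \ref{flat} and Corollary \ref{obstruct}, it suffices to find an obstruction over some $D*H$.

(a) Let $C$ be the given uncountable subfield, and choose a finitely generated non-amenable subgroup $H$ of $G$. Choose a countable division subring $D_0$ of $D$ which contains the elements $\overline{g}\,\overline{h}\,(\overline{gh})^{-1}$ and is stable under conjugation by $\overline{h}^{\pm1}$, for all $g,h\in H$. Then $B_0:=\bigoplus_{h\in H}D_0\overline{h}$ is a crossed product of $D_0$ and $H$.

By the Vandermonde argument, a nonzero polynomial over $D_0$ has only finitely many roots in the central subfield $C$. There are only countably many such polynomials, so some $t\in C$ is a root of none of them. Then $P:=D_0[t]\subseteq D$ is a polynomial ring, and so is
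$$B:=B_0[t]=\bigoplus_{h\in H}P\overline{h}=\bigoplus_{h\in H}\overline{h}P.$$
By Theorem \ref{BKL} and Lemma \ref{poly}, there is an obstruction over $B$.

The ring $P$ is a left and right principal ideal domain, so $D$ is flat over $P$ on either side. We have $D*H\sim D\t_PB$ as right $B$-modules and $D*H\sim B\t_PD$ as left $B$-modules, where both isomorphisms are given by multiplication. By Lemma \ref{flat}, there is an obstruction over $D*H$.

(b) Let $H$ be a non-amenable subgroup with an epimorphism onto $\Z$. Its kernel $N$ is non-amenable, since extensions of amenable groups are amenable. Let $h\in H$ be a preimage of $1$ and $t=\overline{h}$. Then $D*H=(D*N)[t^{\pm1};\sigma]$, where $\sigma$ is conjugation by $t$. Apply Theorem \ref{BKL} to $D*N$, and then Lemma \ref{poly}. $\Box$

\section{An amenability criterion via the von Neumann rank}

The aim of this section is to prove Theorem \ref{rank}. Let $\CN$ be the group von Neumann algebra of $G$ and $\CU$ be the algebra of operators affiliated to $\CN$, so that $\C G\subseteq\ell^1(G)\subseteq\CN\subseteq\CU$. We use the following facts from \cite[Theorems 6.37, 8.22 and 8.29]{Luck}.
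\begin{enumerate}
\item[(U1)] $\CU$ is a von Neumann regular $*$-algebra in which $\sum_ix_i^*x_i=0$ implies that all $x_i=0$.
\item[(U2)] There is a dimension function $\dim$ on $\CU$-modules with $\dim\CU=1$. It is additive on short exact sequences and continuous with respect to directed unions.
\item[(U3)] If $G$ is amenable and $V'\subseteq V$ are $\C G$-modules then the kernel of the map $\CU\t_{\C G}V'\to\CU\t_{\C G}V$ has dimension $0$.
\end{enumerate}
By definition, $\rk(x)=\dim\CU x$. By (U2), $\rk(xy)\geq\rk(x)+\rk(y)-1$, and $\rk(x\sigma)=\rk(x)$ for every unit $\sigma$ of $\CU$.

\medskip

{\bf Proof of Theorem \ref{rank}}. Let $R=KG$.

$(1\Rightarrow2)$ Let $L=(Ra:b)$. Right multiplication by $b$ embeds $R/L$ in $R/Ra$. The ring $\C G$ is flat over $R$, because $\C$ is flat over $K$. By (U2) and (U3),
$$1-\dim\CU L=\dim(\CU\t_RR/L)\leq\dim(\CU\t_RR/Ra)=1-\rk(a).$$
By continuity, there are $s_1,\ldots,s_l\in L$ with $\dim\sum_i\CU s_i>\rk(a)-\ve$. Put $s:=\sum_is_i^*s_i$. Then $s\in L$, since $R^*=R$.

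By (U1), the right annihilator of $s$ in $\CU$ is the common right annihilator of the $s_i$. In a von Neumann regular ring, a finitely generated left ideal is determined by its right annihilator. Hence $\CU s=\sum_i\CU s_i$. So, $\rk(s)>\rk(a)-\ve$ and $sb\in Ra$.

$(2\Rightarrow3)$ Take $\eta=\ve/2$ and apply statement 2 with $\ve/2$.

$(3\Rightarrow1)$ Call a left ideal $L$ of $R$ {\em full} if $\sup_{s\in L}\rk(s)=1$. Call an $R$-module {\em null} if the annihilator of each of its elements is full.

(i) {\em If $L$ is full then $R/L$ is null}: Given $b\in R$ and $\ve>0$, take $\eta$ as in statement 3 and $a\in L$ with $\rk(a)>1-\eta$. Then there is $s$ with $\rk(s)>1-\ve$ and $sb\in Ra\subseteq L$.

(ii) {\em Factor modules and extensions of null modules are null}: The first claim is clear. Let $V'\subseteq V$ be modules such that $V'$ and $V/V'$ are null, and let $x\in V$. Choose $s$ with $sx\in V'$ and then $s'$ with $s'sx=0$, both of rank greater than $1-\ve$. Then $\rk(s's)>1-2\ve$.

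Suppose that $G$ is non-amenable. Let $M=\begin{pmatrix}A\\ v\end{pmatrix}$ be as in Proposition \ref{integral}. It is left regular over $R$, by Lemma \ref{flat}, and all the matrices $A_m$ are invertible over $\CU$.

(iii) {\em The modules $N_m=R^m/R^mA_m$ are null}: We use induction on $m$ and the notation (\ref{block}). The Schur complement $\sigma:=d-uA_{m-1}^{-1}c$ is a unit of $\CU$, since $A_{m-1}$ and $A_m$ are invertible. By induction, the left ideal $L:=\{s\in R\,|\,su\in R^{m-1}A_{m-1}\}$ is full.

If $s\in L$ and $su=yA_{m-1}$ then $e=sd-yc=s\sigma$. So, $\rk(e)=\rk(s)$, and $e\nu_m=0$ by Lemma \ref{step}.(2). Hence the annihilator of $\nu_m$ is full, and $R\nu_m$ is null, by (i). By Lemma \ref{step}.(1) and (ii), $N_m$ is null.

By (iii), $sv=yA$ for some $y\in R^n$ and some $s\in R$ of positive rank. Then $s\neq0$ and $(-y,s)M=0$, a contradiction. $\Box$

\section{Subgroups, matrix rings and flat overrings}

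In this section, $k$ is a field with a definite involution (so it has characteristic zero) and $R=kG$. Extend the involution to $R$ by $g^*=g^{-1}$, and to matrices by conjugate transposition. Comparing the coefficients of $1\in G$, we see that $\sum_ix_i^*x_i=0$ in $R$ implies that all $x_i=0$.

The next lemma rests on the standard passage from $M$ to $M^*M$. Its second statement plays the role of \cite[Theorem 2.3.(4)]{Bav}: it produces a denominator inside a sufficiently large left ideal.

\begin{lemma}\label{star}
\begin{enumerate}
\item If $M$ is a right regular matrix over $R$ then $M^*M$ is principally regular.
\item Suppose that, for all $a\in\CC_R$ and $b\in R$, the left ideal $(Ra:b)$ contains a finite set with zero right annihilator. Then $Q_{cl}(R)$ exists.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. We have $(M^*M)_m=P^*P$, where $P$ consists of the first $m$ columns of $M$. The matrix $P$ is right regular. If $P^*Py=0$ then $(Py)^*(Py)=0$, hence $Py=0$ and $y=0$. So, $P^*P$ is right regular. Being self-adjoint, it is also left regular.

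2. Let $\{s_1,\ldots,s_l\}\subseteq(Ra:b)$ be such a set. By statement 1 for the column with entries $s_i$, the element $\sum_is_i^*s_i$ of $(Ra:b)$ is regular. So, $\CC_R$ is left Ore. Applying $*$, we see that it is right Ore. $\Box$

\medskip

{\bf Proof of Theorem \ref{sub}}. Statement 1 implies that $G$ is amenable, by Theorem \ref{main}.

$(1\Rightarrow2)$ Let $a\in\CC_{kH}$ and $b\in kH$. Since $R$ is free over $kH$ on either side, $a\in\CC_R$. So, $sb=ra$ for some $s\in\CC_R$ and $r\in R$. Write $s=\sum_ig_is_i$ and $r=\sum_ig_ir_i$, where $s_i,r_i\in kH$ and the cosets $g_iH$ are distinct. Then $s_ib=r_ia$ for all $i$. If $s_iz=0$ for all $i$ then $sz=0$, and so $z=0$. Now, apply Lemma \ref{star}.(2) to $kH$.

$(2\Rightarrow1)$ Take $H=G$.

$(1\Rightarrow3,$ for all $n)$ Let $A,B\in M_n(R)$, where $A$ is regular. By Lemma \ref{star}.(1) and Proposition \ref{torsion}, the module $R^n/R^nA^*A$ is $\CC_R$-torsion. Hence so is its factor module $R^n/R^nA$. Therefore, some $s\in\CC_R$ annihilates the images of all the $n$ rows of $B$, i.e. $(sI)B\in M_n(R)A$. The matrix $sI$ is regular, so the left Ore condition holds in $M_n(R)$. The right one follows by applying $*$.

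$(3,$ for some $n\Rightarrow1)$ Let $a\in\CC_R$ and $b\in R$. There are $Y,Z\in M_n(R)$ such that $Y$ is regular and $Y(bI)=Z(aI)$. The entries of $Y$ belong to $(Ra:b)$. If they all annihilate $z\in R$ on the left then $Y(zI)=0$, and so $z=0$. Apply Lemma \ref{star}.(2).

$(1\Rightarrow4)$ Take $T=Q_{cl}(R)$.

$(4\Rightarrow1)$ Let $a\in\CC_R$, $b\in R$ and $L=(Ra:b)$. By flatness, the embedding $R/L\to R/Ra$ induces an embedding of $T/TL$ in $T/Ta=0$. So, $1=\sum_iq_is_i$ for finitely many $q_i\in T$ and $s_i\in L$. The set of the $s_i$ has zero right annihilator, and Lemma \ref{star}.(2) applies. $\Box$

\end{document}
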